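# Blow-up of arbitrary positive solutions of the critical Hartree Brezis–Nirenberg problem in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe blow-up for the three-dimensional critical Hartree equation with a potential, for every Riesz exponent $0<\mu<3$ and with no assumption on the energy. For $\mu<1$ only one bubble can form, and this threshold is sharp. We compute the blow-up rate for any number of bubbles. For several bubbles the rate law changes at $\mu=1$ and at $\mu=2$. For analytic potentials no nondegeneracy of the Robin function is needed.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain, $0<\mu<3$, $p=6-\mu$, and $Q,V\in C^{0,1}(\overline\Omega)$. Functions in $H^1_0(\Omega)$ are extended by zero. We study
$$-\Delta u+au=N(u):=I[u^p]\,u^{p-1},\qquad u>0,\quad u\in H_0^1(\Omega),\qquad a=Q+\varepsilon V,\tag{1}$$
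where
$$I[g](x)=A\int_{\mathbb R^3}\frac{g(y)\,dy}{|x-y|^\mu},\qquad A=\frac{3\,\Gamma(3-\mu/2)}{\pi^{3/2}\,\Gamma((3-\mu)/2)}.$$
The bubbles $U_{z,\delta}=\delta^{1/2}(\delta^2+|x-z|^2)^{-1/2}$ satisfy $I[U_{z,\delta}^p]=3U_{z,\delta}^\mu$ and $-\Delta U_{z,\delta}=3U_{z,\delta}^5$. We write $U=U_{0,1}$. Then $3\int U^5=4\pi$ and $A\int U^p=3$.

Let $[y]$ be the Dirac mass at $y$. If $-\Delta+a$ is coercive, let $G_a$ be its Dirichlet Green function, with $(-\Delta+a)G_a(\cdot,y)=4\pi[y]$. Put $H_a=|x-y|^{-1}-G_a$ and $\phi_a(z)=H_a(z,z)$.

Let $P_0$ be the projection onto $H_0^1(\Omega)$. Let $T_{z,\delta}$ be the span of $P_0U_{z,\delta}$ and its derivatives in $(z,\delta)$, and let $\Pi^\perp_{z,\delta}$ be the projection onto $T_{z,\delta}^\perp$. Put $\Phi_z=(H_Q-H_0)(z,\cdot)$.

### Previous results

The best result known to us is due to Wu and Yang [WY]. It extends the theorem of Frank, König and Kovařík [FKK] for the local nonlinearity $u^5$. Wu and Yang assume:

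- (H1) $\mu<2$.
- (H2) The solutions form a minimizing sequence for the nonlocal Sobolev inequality.
- (H3) $Q$ is locally $C^{2,\sigma}$, critical in the sense of Hebey and Vaugon, and negative on $\{\phi_Q=0\}$.
- (H4) $D^2\phi_Q$ is nondegenerate on $\{\phi_Q=0\}$.

They prove that, as $\varepsilon\downarrow0$, the solutions concentrate at one zero $\bar z$ of $\phi_Q$. Moreover, with $\Theta=\int VG_Q(\bar z,\cdot)^2$,
$$\begin{gathered}u=\alpha\big(P_0U_{z,\delta}-\delta^{1/2}\Pi^\perp_{z,\delta}\Phi_z+r\big),\qquad r\in T^\perp_{z,\delta},\qquad\|\nabla r\|_2=O(|\varepsilon|^{3/2}),\\ \frac\delta\varepsilon\to\frac{\Theta}{4\pi^2Q(\bar z)},\qquad \alpha=1+\frac{4\phi_0(\bar z)\Theta}{3\pi^3Q(\bar z)}\,\varepsilon+o(\varepsilon),\qquad\phi_Q(z)=o(\varepsilon),\end{gathered}\tag{2}$$
and $|z-\bar z|=o(\varepsilon^{1/2})$.

Least-energy solutions were treated by J. Gao [G], and by Gao, Ghimenti, Yang and Zhao (see [WY]). Chen and Wang constructed particular blowing-up solutions; see [CW] and the multi-bubble construction cited in [WY].

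For the local equation, König and Laurain [KL] found the rate for any number of bubbles. They assume that the function $\rho_Q$ defined below has positive definite Hessian or is analytic. They prove analyticity for constant $Q$ and ask whether it holds for all analytic $Q$.

### New results

None of (H1)–(H4) is assumed below. We pass to subsequences freely and usually omit the sequence index.

**Theorem A (structure).** Let $u=u_k$ solve (1) with $\varepsilon=\varepsilon_k\to0$, and suppose that $\delta:=\|u\|_\infty^{-2}\to0$. Then $-\Delta+Q$ is coercive. Along a subsequence there are $n\ge1$ and critical points $z_1,\dots,z_n$ of $u$, converging to distinct points $\bar z_i\in\Omega$, with the following properties. Put $\delta_i=u(z_i)^{-2}$.

1. $\delta_i/\delta\to\Lambda_i^2$ with $\Lambda_i\in[1,\infty)$, and $\delta_i^{1/2}u(z_i+\delta_i\,\cdot)\to U$ in $C^2_{\rm loc}$.
2. $u\le C\sum_iU_{z_i,\delta_i}$, and $\int|\nabla u|^2\to3\pi^2n/4$.
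3. $\delta^{-1/2}u\to\mathcal G:=\sum_i\Lambda_iG_Q(\cdot,\bar z_i)$ locally uniformly in $\overline\Omega\setminus\{\bar z_1,\dots,\bar z_n\}$.
4. If $\mu<1$, then $n=1$.

For distinct points $\mathbf z=(z_1,\dots,z_n)$, define the symmetric matrix $M_a(\mathbf z)$ by
$$(M_a)_{ii}=\phi_a(z_i),\qquad (M_a)_{ij}=-G_a(z_i,z_j)-\frac{\mathbf 1_{\{\mu=1\}}}{5|z_i-z_j|}\quad(i\ne j).$$
Let $\rho_a(\mathbf z)$ be its lowest eigenvalue. For $n=1$ we have $\rho_a=\phi_a$. Put $b=9\mu/(4\pi pA)$ and
$$\Theta=\int_\Omega V\mathcal G^2,\quad \kappa_Q=\pi\sum_iQ(\bar z_i)\Lambda_i^4,\quad \kappa_\mu=b\sum_i\sum_{j\ne i}\Big(\frac{\Lambda_i\Lambda_j}{|\bar z_i-\bar z_j|}\Big)^\mu,\quad \zeta_i=\sum_{j\ne i}\frac{\Lambda_j}{|\bar z_i-\bar z_j|}.$$
With $\beta=\sqrt2\coth(\pi/\sqrt2)$, define $\gamma$ and $\kappa$ as follows.

| Case | $\gamma$ | $\kappa$ |
|---|---|---|
| $n=1$, any $\mu$ | $1$ | $\kappa_Q$ |
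| $n\ge2$, $\mu=1$ | $1$ | $\kappa_Q-\frac{12}{25}\beta\sum_i\Lambda_i^2\zeta_i^2$ |
| $n\ge2$, $1<\mu<2$ | $\mu-1$ | $\kappa_\mu$ |
| $n\ge2$, $\mu=2$ | $1$ | $\kappa_Q+\kappa_\mu$ |
| $n\ge2$, $2<\mu<3$ | $1$ | $\kappa_Q$ |

**Theorem B (location and rate).** In Theorem A we have $M_Q(\bar{\mathbf z})\Lambda=0$, $\rho_Q(\bar{\mathbf z})=0$ and $\nabla\rho_Q(\bar{\mathbf z})=0$. For every $s\in(0,1)$,
$$|\Lambda|^2\rho_Q(\mathbf z)+\frac{\Theta}{4\pi}\varepsilon=\kappa\delta^\gamma+o(|\varepsilon|+\delta^\gamma),\qquad|\nabla\rho_Q(\mathbf z)|\le C_s(|\varepsilon|+\delta^\gamma)^s.\tag{3}$$
Suppose in addition that
$$|\rho_Q|\le C|\nabla\rho_Q|^{1+\tau}\quad\text{near }\bar{\mathbf z},\text{ for some }\tau>0.\tag{L}$$
Then $\rho_Q(\mathbf z)=o(|\varepsilon|+\delta^\gamma)$. Consequently
$$\varepsilon\|u\|_\infty^{2\gamma}\to\frac{4\pi\kappa}{\Theta}\quad\text{if }\Theta\ne0,\qquad\quad|\varepsilon|\,\|u\|_\infty^{2\gamma}\to\infty\quad\text{if }\Theta=0\ne\kappa.\tag{4}$$
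Condition (L) holds if $\rho_Q$ is $C^2$ with invertible Hessian at $\bar{\mathbf z}$. It also holds whenever $Q$ is real-analytic near the points $\bar z_i$, because $\rho_Q$ is then analytic near $\bar{\mathbf z}$.

The last statement answers the question in [KL].

**Theorem C (one bubble).** Let $n=1$, and let $P\in H^1_0(\Omega)$ solve $(-\Delta+a)P=3U_{z_1,\delta}^5$. Then
$$\|\nabla(u-P)\|_2=O(\delta^2),\qquad\|u-P\|_\infty=O(\delta^{3/2}).$$
If (L) holds and $Q(\bar z_1)\ne0$, then all of (2) holds, with slightly adjusted parameters $(z,\delta)$. If moreover $\phi_Q$ is $C^2$ with invertible Hessian at $\bar z_1$, then $|z-\bar z_1|=O(|\varepsilon|^s)$ for every $s<1$.

**Proposition D (sharpness).** For every $\mu\in[1,3)$, the case $n=2$ occurs on an annulus, with $Q,V$ analytic and $\Theta>0$.

In Theorem A the nonlocal Sobolev quotient tends to $n^{1-1/p}$ times its infimum, so (H2) corresponds to $n=1$. Thus the theorem of [WY] extends to all $\mu<3$. Hypothesis (H2) is automatic for blowing-up solutions when $\mu<1$, and (H4) is not needed for (2) when $Q$ is analytic. For $1<\mu<2$, the law $\|u\|_\infty^2\asymp|\varepsilon|^{-1}$ can fail without (H2).

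We do not claim (4) without (L). In that case our result is (3).

**Methods and credit.** Section 3 follows the scheme of Schoen, Li–Zhu [LZ] and Druet–Laurain [DL]. The new difficulty is that $I[u^p]$ is not controlled by local bounds on $u$. We control it through a Pohozaev flux that has a sign. In Section 4 we evaluate the Pohozaev identity on the Green representation of $u$. Self-interactions then cancel exactly, and the leading profile suffices to find the rate. The interaction matrix and the use of analyticity come from [BLR] and [KL].

Sections 5 and 6 use the following nondegeneracy theorem [LLTX].

**(ND)** For $0<\mu<3$, every solution $w\in\dot H^1(\mathbb R^3)$ of $-\Delta w=N'(U)w$ is a linear combination of $\partial_1U,\partial_2U,\partial_3U$ and $Y_0=\partial_\delta U_{0,\delta}|_{\delta=1}$.

## 2. Two tools

Write
$$K=I[u^p],\qquad W=Ku^{p-2},\qquad f=Wu=N(u),\qquad J=u^2+W^{1/2}.$$
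The Hardy–Littlewood–Sobolev (HLS) inequality gives $W\in L^{3/2}$. By the Brezis–Kato lemma and elliptic regularity, solutions of (1) lie in $C^1(\overline\Omega)\cap C^2(\Omega)$.

### A Liouville theorem

**Lemma 1.** Let $D$ be $\mathbb R^3$ or $\{x_3>0\}$. Let $c\ge0$ and $\theta\in\{0,1\}$, with $c+\theta>0$. Suppose $v\in C(\mathbb R^3)\cap C^2(D)$ is positive in $D$ and zero outside $D$. Suppose that $K=c+\theta I[v^p]$ is finite and that $-\Delta v=Kv^{p-1}$ in $D$. Then $D=\mathbb R^3$, $c=0$, and $v$ is a bubble.

*Proof.* We use moving spheres. Fix $\xi\in\mathbb R^3$, with $\xi_3<0$ in the half-space case. Let $x^*$ be the inverse of $x$ in the sphere $\partial B_r(\xi)$, and put
$$v_r(x)=\frac{r\,v(x^*)}{|x-\xi|},\qquad K_r(x)=\frac{r^\mu K(x^*)}{|x-\xi|^\mu},\qquad\Sigma_r=D\cap B_r(\xi)\setminus\{\xi\}.$$
In $\Sigma_r$ we have $-\Delta v_r=K_rv_r^{p-1}$. A change of variables gives
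$$K_r-K=c\Big(\frac{r^\mu}{|x-\xi|^\mu}-1\Big)+\theta A\int_{B_r(\xi)}k_r(x,y)\,(v_r^p-v^p)(y)\,dy,\tag{5}$$
where $k_r=|x-y|^{-\mu}-r^\mu|x-\xi|^{-\mu}|x^*-y|^{-\mu}$ lies between $0$ and $|x-y|^{-\mu}$.

Let $E_r=\{x\in\Sigma_r:v>v_r\}$ and $\omega_r=\sup_{\Sigma_r}(v-v_r)_+$. For bounded $r$, (5) gives $-\Delta(v-v_r)\le C\omega_r$ in $E_r$. The point $\xi$ is removable, so the maximum principle yields
$$\omega_r\le C\omega_r\sup_x\int_{E_r}|x-y|^{-1}dy\le C|E_r|^{2/3}\omega_r.$$
Thus $E_r$ is empty whenever its measure is small. In particular,
$$\bar r(\xi):=\sup\{r:E_{r'}=\emptyset\text{ for all }r'\le r\}>\operatorname{dist}(\xi,D).$$

Suppose $\bar r<\infty$. By (5), $v_{\bar r}-v\ge0$ is superharmonic in $\Sigma_{\bar r}$. If it were positive, then $|E_r|\to0$ as $r\downarrow\bar r$, contradicting the definition of $\bar r$. Hence $v_{\bar r}\equiv v$ in $\Sigma_{\bar r}$. In the half-space this is impossible, since $v=0<v_{\bar r}$ on $\partial D\cap B_{\bar r}(\xi)$. In $\mathbb R^3$ it forces $c=0$, by (5).

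In the half-space we therefore have $\bar r\equiv\infty$. So $|x-\xi|^{1/2}v$ is nondecreasing along rays from $\xi$. Sending $\xi$ to infinity along lines gives $v(x)\le v(x')$ whenever $0<x_3<x_3'$. Hence $v=v(x_3)$ is nondecreasing. Finiteness of $K$ forces $\theta=0$, and $v''=-cv^{p-1}$ then contradicts positivity.

In $\mathbb R^3$, $\bar r(\xi)=\infty$ implies $|y|v(y)\to\infty$ as $|y|\to\infty$, whereas $\bar r(\xi)<\infty$ implies that this limit is finite. So $\bar r$ is everywhere infinite or everywhere finite. By the calculus lemmas [LZh, Lemmas 11.1 and 11.2], $v$ is constant in the first case and a multiple of a bubble in the second. The equation excludes constants and makes the multiple equal to $1$. ∎

### A Pohozaev identity

Let $Z_\xi=(x-\xi)\cdot\nabla_x+\frac12$. For a ball $B\Subset\Omega$ with outer normal $\mathbf n$, define the flux
$$\mathcal F_\xi(B)=\frac{\mu A}{2p}\int_B\int_{B^c}\frac{|y-\xi|^2-|x-\xi|^2}{|x-y|^{\mu+2}}\,u^p(x)u^p(y)\,dy\,dx.$$
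The integral converges absolutely because $\mu+1<4$. Its integrand is nonnegative if $\xi$ is the centre of $B$. We claim that
$$\int_Bf\,Z_\xi u=\frac1p\int_{\partial B}fu\,(x-\xi)\cdot\mathbf n-\mathcal F_\xi(B).\tag{6}$$

To see this, replace the Riesz kernel in $K$ by $(|x-y|^2+\eta^2)^{-\mu/2}$, call the result $K_\eta$, and integrate by parts. The volume term is $-\frac1p\int_Bu^p\big((x-\xi)\cdot\nabla+\frac\mu2\big)K_\eta$. After symmetrization, its $B\times B$ part has kernel $\frac\mu2\eta^2(|x-y|^2+\eta^2)^{-\mu/2-1}$, which tends to $0$ in $L^1_{\rm loc}$. The remaining part tends to $-\mathcal F_\xi(B)$. This proves (6).

Put $\mathcal P_\xi(u;B)=\int_{\partial B}\big(\frac12|\nabla u|^2(x-\xi)\cdot\mathbf n-\partial_{\mathbf n}u\,Z_\xi u\big)$. Then (1) and (6) give
$$\mathcal P_\xi(u;B)+\mathcal F_\xi(B)=\int_{\partial B}\Big(\frac{fu}p-\frac{au^2}2\Big)(x-\xi)\cdot\mathbf n+\int_B\Big(a+\frac12(x-\xi)\cdot\nabla a\Big)u^2.\tag{7}$$

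We will also use the following estimate.

**(F)** Suppose $u\le CU_{z,\delta}$ on $B=B_\sigma(z)$, and $u\le C\delta^{1/2}$ on a bounded set $E\subset B^c$. Then the points $y\in E$ contribute $O(\delta^3)$ to $\mathcal F_\xi(B)$.

Indeed, the points $x\in B_{\sigma/2}(z)$ contribute $O(\delta^{\mu/2}\delta^{p/2})$, and the other points $x$ contribute $O(\delta^p)$.

## 3. Proof of Theorem A

*Rescaling* at $x_k$ by a bounded factor $\ell_k$ means replacing $u_k$ by $\ell_k^{1/2}u_k(x_k+\ell_k\,\cdot)$. The new function solves (1) on a domain $\Omega_k$, with a potential of Lipschitz norm $O(\ell_k^2)$. The function $J$ is multiplied by $\ell_k$. We keep the same letters after rescaling.

**Lemma 2.** Consider a rescaled sequence with $\ell_k\to0$. Suppose $J$ is locally uniformly bounded on $\mathbb R^3$ and $J(0)\ge c_0>0$. Then, along a subsequence, $\Omega_k\to\mathbb R^3$, $u$ converges in $C^2_{\rm loc}$ to a bubble $v$, and $K\to3v^\mu$ locally uniformly.

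*Proof.* The domains converge to $\mathbb R^3$ or to a half-space. Write $K=I[u^p\mathbf 1_{B_R}]+T_R$. For fixed $R$, the first term is bounded in a Hölder space. The second satisfies
$$|\nabla T_R|\le(2\mu/R)\,T_R\quad\text{in }B_{R/2}.\tag{8}$$

Suppose $K(0)\to\infty$. By (8), $K/K(0)\to1$ locally uniformly. Since $W$ is locally bounded, so is $\hat u=K(0)^{1/(p-2)}u$. Thus $u(0)\to0$, and $\hat u(0)^{p-2}=W(0)$ is bounded below. By elliptic estimates up to the boundary, $\hat u$ converges to a solution as in Lemma 1 with $c=1$ and $\theta=0$. This is impossible.

So $K(0)$ is bounded, and $u(0)$ is bounded below. Now $u\to v\not\equiv0$ and $K\to K_\infty$ locally uniformly. Letting $R\to\infty$ in (8) gives $K_\infty=c+I[v^p]$ for a constant $c\ge0$. Lemma 1 and Schauder estimates finish the proof. ∎

Call $z_k$ a *bubble point* if $\delta_k=u_k(z_k)^{-2}\to0$ and the rescalings at $z_k$ by $\delta_k$ converge to $U$ as in Lemma 2. In the next two lemmas we consider a possibly rescaled sequence such that, for a fixed $\sigma>0$,
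$$0\text{ is a bubble point with scale }\delta,\qquad B_{2\sigma}\subset\Omega_k,\qquad J\le C/|x|\ \text{ in }B_{2\sigma}.\tag{9}$$

**Lemma 3.** Assume (9), and assume $u\le CU_{0,\delta}$ in $B_{2\sigma}$. Then
$$\int_{|y|>\sigma}\frac{u^p}{|y|^\mu}\le C\delta^{1-\mu/2},\qquad\delta^{-1/2}f\rightharpoonup4\pi[0]\ \text{ in }B_{3\sigma/2}.\tag{10}$$
If $\ell_k\to0$, then along a subsequence $\delta^{-1/2}u\to|x|^{-1}+h$, with $h$ harmonic in $B_{3\sigma/2}$. In that case, for every $\xi$,
$$4\pi Z_\xi h(0)=-\lim\delta^{-1}\mathcal F_\xi(B_\sigma).\tag{11}$$

*Proof.* Near $\partial B_\sigma$ we have $W\le C$, hence $u+|\nabla u|\le C\delta^{1/2}$. So (7) gives $\mathcal F_0(B_\sigma)\le C\delta$. Restrict the nonnegative integrand of $\mathcal F_0$ to $|x|<\delta$, and use $\int_{B_\delta}u^p\ge c\delta^{\mu/2}$. This gives the first part of (10).

It follows that $K\le CU_{0,\delta}^\mu+C\delta^{1-\mu/2}$ in $B_{3\sigma/2}$. Therefore
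$$\delta^{-1/2}f\le C\delta^{-1/2}U_{0,\delta}^5+\frac C{|x|^2}\Big(\frac\delta{\delta+|x|}\Big)^{3-\mu}.$$
The last term tends to $0$ in $L^1(B_{3\sigma/2})$. Together with the convergence at scale $\delta$, this gives the second part of (10). It also shows that $f=o(\delta^{1/2})$ away from $0$.

Now let $\ell_k\to0$. Since $\delta^{-1/2}u\le C/|x|$, we get the stated convergence, in $L^1$ and in $C^1$ away from $0$. Dividing (7) by $\delta$ gives
$$\mathcal P_\xi(|x|^{-1}+h;B_\sigma)=-\lim\delta^{-1}\mathcal F_\xi(B_\sigma).$$
The left side equals $4\pi Z_\xi h(0)$. To check this, replace $|x|^{-1}$ by the Newton potential of a radial mollifier and use $\mathcal P_\xi(g;B)=-\int_B\Delta g\,Z_\xi g$. The self-interaction vanishes because the kernel
$$Z_\xi\frac1{|x-y|}=\frac{|y-\xi|^2-|x-\xi|^2}{2|x-y|^3}\tag{12}$$
is antisymmetric. The mean value property of $Z_\xi h$ gives the rest. ∎

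**Lemma 4.** Under (9), $C^{-1}U_{0,\delta}\le u\le CU_{0,\delta}$ in $B_\sigma$.

*Proof.* Let $r_k\le\sigma$ be the largest radius such that $|u/U_{0,\delta}-1|\le\frac12$ in $B_{r_k}$. Then $r_k/\delta\to\infty$. Since $W\le C|x|^{-2}$, Harnack's inequality on annuli gives $u\asymp U_{0,\delta}$ in $B_{\min(Rr_k,\sigma)}$ for each fixed $R$. So it suffices to exclude $r_k\to0$.

If $r_k\to0$, rescale by $r_k$. Lemma 3 then applies on every ball. It gives an entire harmonic function $h$ with $|x|^{-1}+h\ge0$, so $h$ is a nonnegative constant. Since $\mathcal F_0\ge0$, (11) gives $h=0$. Thus $u/U_{0,\delta}\to1$ uniformly on $\partial B_{r_k}$, contradicting the maximality of $r_k$. ∎

### Step 1: selection of points

Let $S_k$ be the set of critical points $z$ of $u_k$ such that the ball of radius $u_k(z)^{-2}$ about $z$ lies in $\Omega$ and contains no other critical point. This set is finite, and its definition is scale invariant. We claim that
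$$J(x)\,\tau_k(x)\le C,\qquad\text{where }\tau_k(x)=\min\{1,\operatorname{dist}(x,S_k)\}.\tag{13}$$

Otherwise, let $x_k$ maximize $J\tau_k$. Then $J\le2J(x_k)$ on the ball of radius $\tau_k(x_k)/2$ about $x_k$. Lemma 2 applies to the rescaling at $x_k$ by $1/J(x_k)$. A bubble has exactly one critical point, and it is nondegenerate. So $S_k$ has a point within $O(1/J(x_k))$ of $x_k$, a contradiction.

In particular $S_k\ne\emptyset$. Let $d_k$ be the smallest among the mutual distances of points of $S_k$ and their distances to $\partial\Omega$.

If $d_k\to0$, rescale by $d_k$ at a point of $S_k$ realizing this minimum. If $\inf d_k>0$, do not rescale. In both cases $\Omega_k\to D$, and $S_k$ converges locally to a discrete set $S\subset D$. By (13), $J$ is locally bounded on $\mathbb R^3\setminus S$.

Suppose $z_k\in S_k$ converges. Then $z_k$ stays within bounded distance of $\partial\Omega_k\cup(S_k\setminus\{z_k\})$. By the definition of $S_k$,
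$$\liminf u(z_k)>0.\tag{14}$$

### Step 2: every point of $S$ carries a bubble

Call $z\in S$ *singular* if the supremum of $J$ near $z$ tends to infinity. After a diagonal extraction, $J$ is bounded near all other points of $S$.

A singular point exists. Without rescaling, this follows from $\|u\|_\infty\to\infty$. If $d_k\to0$ and there were none, Lemma 2 would give $D=\mathbb R^3$ and a bubble with two critical points.

Let $z_k\in S_k$ converge to a singular point, and let $x_k$ maximize $J$ on a small fixed ball about it. By (13), $|x_k-z_k|J(x_k)\le C$. Apply Lemma 2 at $x_k$ with factor $1/J(x_k)$. The rescaled critical points $z_k$ must converge to the centre of the limiting bubble. So $z_k$ is a bubble point, and Lemmas 4 and 3 apply near it.

Let $\delta$ be the scale of one singular point. By Harnack's inequality, $u\le C\delta^{1/2}$ on compact subsets of $D$ that avoid the singular points. By (14), every point of $S$ is therefore singular. By the lower bound in Lemma 4, all the scales are comparable.

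The bound $u\le C\delta^{1/2}$ also holds locally up to the boundary. Indeed, Harnack chains give $u\le C\delta^{1/2}\operatorname{dist}(x,\partial\Omega_k)^{-m}$ for some $m$. The zero extension of $u$ is a subsolution of an equation with bounded coefficients, so its supremum is controlled by its local $L^q$ mean for $0<q<1/m$.

On compact subsets of $\mathbb R^3\setminus S$, (10) now gives $K\le C(\delta^{\mu/2}+\delta^{1-\mu/2})$. Hence $\delta^{-1/2}f\le C(\delta^2+\delta^{3-\mu})$ there. It follows that $\delta^{-1/2}u\to g\ge0$ locally uniformly in $\overline D\setminus S$, where
$$(-\Delta+Q_\infty)g=4\pi\sum_{y\in S}\Lambda_y[y]\ \text{ in }D,\qquad g=0\ \text{ on }\partial D,\qquad\Lambda_y>0.\tag{15}$$
Here $Q_\infty=0$ if $d_k\to0$, and $Q_\infty=Q$ otherwise.

### Step 3: $d_k\to0$ is impossible

Suppose first that $D=\mathbb R^3$. Then $S$ has at least two points, and $g\ge\sum_y\Lambda_y|x-y|^{-1}$. So the regular part of $g$ at any $z\in S$ is positive. This contradicts (11) with $\xi=z$.

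Suppose next that $D$ is a half-space, say $\{x_3>0\}$. Let $y'$ denote the reflection of $y$ in $\partial D$. The Riesz decomposition gives
$$g=\sum_{y\in S}\Lambda_y\Big(\frac1{|x-y|}-\frac1{|x-y'|}\Big)+cx_3,\qquad c\ge0.$$
Choose $\xi$ with $\xi_3<0$ that has a unique nearest point $z$ in $S$. Put $h=g-\Lambda_z|x-z|^{-1}$. For every $y\in S$,
$$|y'-\xi|>|y-\xi|\ge|z-\xi|\qquad\text{or}\qquad|y'-\xi|<|y-\xi|$$
according as $\xi_3>0$ or $\xi_3<0$, so here the second inequality holds. Also $|z-y'|>|z-y|$, and $|y-\xi|>|z-\xi|$ for $y\ne z$.

By (12), each $y\in S$, including $y=z$, therefore contributes a positive amount to $Z_\xi h(z)$. The term $cx_3$ contributes a nonnegative amount. Thus $Z_\xi h(z)>0$.

Choose $\sigma$ so small that the closed ball of radius $|z-\xi|+2\sigma$ about $\xi$ contains no other point of $S$. The integrand of $\mathcal F_\xi(B_\sigma(z_k))$ can be negative only for $y$ in this ball. By (F), $\mathcal F_\xi\ge-C\delta^3$. Now (11) gives $Z_\xi h(z)\le0$, a contradiction.

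### Step 4: conclusion

Thus $\inf d_k>0$, and $S=\{\bar z_1,\dots,\bar z_n\}\subset\Omega$. Step 2 gives the convergence of the profiles and the pointwise bound. These imply that, for large $k$, the maximum of $u$ is attained at one of the $z_i$. So we may take $\delta=\|u\|_\infty^{-2}$. Dominated convergence gives $\int fu\to3n\int U^6=3\pi^2n/4$, and $\int u^2\to0$. This proves (1) and (2) of the theorem.

Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta+Q$, with $\varphi_1>0$. Testing equation (1) with $\delta^{-1/2}\varphi_1$ gives in the limit
$$\lambda_1\int g\varphi_1=4\pi\sum_i\Lambda_i\varphi_1(\bar z_i)>0.$$
So $-\Delta+Q$ is coercive, and (15) gives $g=\mathcal G$.

Finally, if $n\ge2$, the second bubble contributes at least $c\delta^{\mu/2}$ to the integral in (10). Hence $\delta^{\mu/2}\le C\delta^{1-\mu/2}$, which forces $\mu\ge1$. ∎

## 4. Proof of Theorem B

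### 4.1 The Green function

We use the standard bound $0<G_a\le C|x-y|^{-1}$ and the resolvent identity
$$G_a(x,y)=G_Q(x,y)-\frac\varepsilon{4\pi}\int G_Q(x,\cdot)\,V\,G_a(\cdot,y).\tag{16}$$
Put $R_a(x,y)=H_a(x,y)+\frac12a(y)|x-y|$.

**Lemma 5.** Let $\Omega'\Subset\Omega$ and $0<s<1$. Uniformly for small $\varepsilon$, $\nabla_xR_a$ is bounded in $C^{0,s}(\overline\Omega\times\Omega')$, and $|\nabla_x(R_a-R_Q)|\le C|\varepsilon|$ there. Moreover $\nabla\phi_a(z)=2\nabla_xR_a(z,z)$, and for $x,y,z\in\Omega'$,
$$R_a(x,y)=\phi_a(z)+\tfrac12\nabla\phi_a(z)\cdot(x+y-2z)+O(|x-z|^{1+s}+|y-z|^{1+s}).$$
Off the diagonal, $G_a$ is locally bounded in $C^{1,s}$.

*Proof.* We have
$$(-\Delta_x+a)R_a=\frac{a(x)-a(y)}{|x-y|}+\frac12a(x)a(y)|x-y|,$$
with boundary values $|x-y|^{-1}+\frac12a(y)|x-y|$. The right side is bounded. Replacing $y$ by $\tilde y$ changes it by at most $C\min\{1,|y-\tilde y|/|x-y|\}$, which has $L^q$ norm $O(|y-\tilde y|^{3/q})$ for $q>3$. Replacing $a$ by $Q$ changes it by $O(\varepsilon)$. The $W^{2,q}$ estimates for $3<q<\infty$ give the first assertions.

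The remaining assertions follow by Taylor expansion in each variable, using the symmetry of $H_a$ and its consequence $R_a(x,y)=R_a(y,x)+O(|x-y|^2)$. ∎

### 4.2 Balance laws

Fix a small $\sigma$ and put $B_i=B_\sigma(z_i)$. Theorem A gives $K\le C\sum_jU_{z_j,\delta_j}^\mu$. Hence $f\le CU_{z_i,\delta_i}^5$ in $B_i$, and $f\le C\delta^{5/2}$ outside $\bigcup_iB_i$. Define
$$d\nu_i=\frac1{4\pi}f\mathbf 1_{B_i}dx,\qquad d\tilde\nu_i=\frac A3u^p\mathbf 1_{B_i}dx,$$
and let $m_i,\tilde m_i$ be their total masses.

Dominated convergence at scale $\delta_i$ gives $m_i\sim\delta_i^{1/2}$ and $\tilde m_i\sim\delta_i^{\mu/2}$, and shows that both measures concentrate at $z_i$. It also gives
$$\begin{gathered}\int(x-z_i)\,d\nu_i=o(\delta^{3/2}),\qquad\int|x-z_i|^t\,d\nu_i=O(\delta^{1/2+t})\quad(0\le t<2),\\ \iint|x-y|\,d\nu_i\,d\nu_i\sim\pi\delta_i^2.\end{gathered}\tag{17}$$
For the constant $\pi$, let $F(x)=\frac3{4\pi}\int|x-y|U^5(y)\,dy$. Then $\Delta F=2U$ and $F(0)=2$, so $F=\sqrt{1+r^2}+r^{-1}\operatorname{arsinh}r$ with $r=|x|$. Hence $\frac3{4\pi}\int FU^5=\frac{3\pi}4+\frac\pi4$.

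When $\mu=1$ we have $p=5$, so the first line of (17) holds for $\tilde\nu_i$ as well.

In $B_i$, the Green representation reads
$$u=\int\frac{d\nu_i(y)}{|x-y|}+h_i+O_{C^1}(\delta^{5/2}),\qquad h_i=-\int H_a(\cdot,y)\,d\nu_i(y)+\sum_{j\ne i}\int G_a(\cdot,y)\,d\nu_j(y).\tag{18}$$
Insert this into the left side of (6). The first term of (18) contributes zero, by the antisymmetry of (12). Using (F), we obtain for bounded $\xi$
$$\int Z_\xi h_i\,d\nu_i+\frac b2\sum_{j\ne i}\iint\frac{|y-\xi|^2-|x-\xi|^2}{|x-y|^{\mu+2}}\,d\tilde\nu_i(x)\,d\tilde\nu_j(y)=O(\delta^3).\tag{19}$$

**Dilations.** Take $\xi=z_i$. By Lemma 5, the kernel $Z_\xi R_a$ on $B_i\times B_i$ and the kernel $Z_\xi G_a$ on $B_i\times B_j$ are affine up to errors of order $1+s$. By (17), they may be replaced by their values $\frac12\phi_a(z_i)$ and $\frac12G_a(z_i,z_j)$ at the centres, with total error $o(\delta^2)$.

The remaining part of $-H_a$ is $\frac12a(y)|x-y|$. The symmetrization of $Z_\xi|x-y|$ is $|x-y|$, so this part contributes $\frac\pi2Q(\bar z_i)\delta_i^2+o(\delta^2)$. Therefore
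$$m_i^2\phi_a(z_i)-\sum_{j\ne i}m_im_jG_a(z_i,z_j)=\pi Q(\bar z_i)\delta_i^2+b\sum_{j\ne i}\frac{\tilde m_i\tilde m_j(1+\eta_{ij})}{|z_i-z_j|^\mu}+o(\delta^2).\tag{20}$$
Here $\eta_{ij}=o(1)$ in general, and $\eta_{ij}=o(\delta)$ when $\mu=1$.

**Translations.** Subtracting (19) for different values of $\xi$ gives
$$\int\nabla h_i\,d\nu_i+b\sum_{j\ne i}\iint\frac{y-x}{|x-y|^{\mu+2}}\,d\tilde\nu_i(x)\,d\tilde\nu_j(y)=O(\delta^3).$$
The kernel $a(y)(x-y)/|x-y|$ is antisymmetric up to $O(|y-z_i|)$, so it contributes $O(\delta^2)$. Lemma 5 now gives
$$m_i^2\nabla\phi_a(z_i)-2\sum_{j\ne i}m_im_j\nabla_xG_a(z_i,z_j)=2b\sum_{j\ne i}\iint\frac{y-x}{|x-y|^{\mu+2}}\,d\tilde\nu_i\,d\tilde\nu_j+O(\delta^{1+s}).\tag{21}$$

We have $b=\frac15$ when $\mu=1$, and $n=1$ when $\mu<1$. So dividing (20) by $\delta$ gives $M_Q(\bar{\mathbf z})\Lambda=0$ in every case.

### 4.3 The case $\mu=1$

Here we need $m_i-\tilde m_i$ to the next order. Put $w=K/3-u$. Since $A=9/(4\pi)$,
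$$d\nu_i-d\tilde\nu_i=\frac3{4\pi}u^4w\,\mathbf 1_{B_i}\,dx.$$
Let $\omega$ be the convolution of this measure with $|x|^{-1}$. Subtracting (18) from the definition of $K/3$ gives, in $B_i$,
$$w+\omega=q:=\sum_{j\ne i}\int\frac{d\tilde\nu_j(y)}{|x-y|}-h_i+O(\delta^{5/2}).$$
We have $|q|\le C\delta^{1/2}$. The relation $M_Q(\bar{\mathbf z})\Lambda=0$ gives $\delta^{-1/2}h_i(z_i)\to-\zeta_i/5$. Hence $\delta^{-1/2}q(z_i+\delta_i\,\cdot)\to\frac65\zeta_i$ locally uniformly.

The function $\omega$ vanishes at infinity and solves $-\Delta\omega=3u^4\mathbf 1_{B_i}(q-\omega)$. By the maximum principle, $|\omega|\le\sup|q|$. So $\delta^{-1/2}w(z_i+\delta_i\,\cdot)$ is bounded. By dominated convergence it converges locally uniformly to $\frac65\zeta_i\psi$, where
$$\psi+\frac3{4\pi}|x|^{-1}*(U^4\psi)=1.$$
The maximum principle shows that this equation has only one bounded solution.

The substitution $r\psi=\sqrt{1+r^2}\,\chi(\arctan r)$ turns $\Delta\psi=3U^4\psi$ into $\chi''=2\chi$. Thus
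$$\psi=\frac{\sqrt{1+r^2}\,\sinh(\sqrt2\arctan r)}{r\,\sinh(\pi/\sqrt2)}=1-\frac\beta r+O(r^{-2})\quad\text{as }r\to\infty.$$
Hence $\frac3{4\pi}\int U^4\psi=\beta$, and
$$m_i-\tilde m_i=\tfrac65\beta\zeta_i\Lambda_i^2\delta^{3/2}+o(\delta^{3/2}).\tag{22}$$
In particular,
$$\sum_i\sum_{j\ne i}\frac{\tilde m_i\tilde m_j-m_im_j}{5|z_i-z_j|}=-\frac{12}{25}\beta\sum_i\Lambda_i^2\zeta_i^2\,\delta^2+o(\delta^2).$$

### 4.4 Proof of (3) and (4)

Write $M=M_a(\mathbf z)$ and $m=(m_1,\dots,m_n)$. In every row of the table, (20)–(22) give
$$Mm=O(\delta^{1/2+\gamma}),\qquad m\cdot Mm=(\kappa+o(1))\,\delta^{1+\gamma},\qquad m\cdot(\nabla_{z_i}M)m=O(\delta^{1+s\gamma}).$$
For $\mu=1$, the last relation uses $(y-x)|x-y|^{-3}=\nabla_x|x-y|^{-1}$.

The matrix $M_Q(\bar{\mathbf z})$ has negative off-diagonal entries and the positive null vector $\Lambda$. By the Perron–Frobenius theorem, $0$ is its lowest eigenvalue and is simple. So $M$ has a uniform spectral gap, and its positive unit eigenvector is $e=m/|m|+O(\delta^\gamma)$.

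It follows that $\rho_a(\mathbf z)=m\cdot Mm/|m|^2+O(\delta^{2\gamma})$. Also $\nabla\rho_a=e\cdot(\nabla M)e$. Hence
$$|\Lambda|^2\rho_a(\mathbf z)=(\kappa+o(1))\,\delta^\gamma,\qquad|\nabla\rho_a(\mathbf z)|\le C\delta^{s\gamma}.\tag{23}$$

By (16), $(M_a-M_Q)_{ij}=\frac\varepsilon{4\pi}\int VG_Q(z_i,\cdot)G_Q(z_j,\cdot)+O(\varepsilon^2)$. Thus
$$|\Lambda|^2(\rho_a-\rho_Q)(\mathbf z)=\frac{\Theta}{4\pi}\varepsilon+o(\varepsilon).$$
Lemma 5 gives $|\nabla\rho_a-\nabla\rho_Q|\le C|\varepsilon|$ at $\mathbf z$. This proves (3), and hence $\nabla\rho_Q(\bar{\mathbf z})=0$.

Under (L), choose $s$ with $s(1+\tau)>1$. Then $\rho_Q(\mathbf z)=o(|\varepsilon|+\delta^\gamma)$, and (4) follows from (3).

### 4.5 Validity of (L)

If the Hessian is invertible, Taylor's formula gives (L) with $\tau=1$.

Now let $Q$ be analytic near the points $\bar z_i$. Łojasiewicz's gradient inequality states that (L) holds near any zero of a real-analytic function. Since $\rho_Q$ is a simple eigenvalue, it suffices to show that the entries of $M_Q$ are analytic.

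Off the diagonal, $G_Q$ solves the elliptic equation $(-\Delta_x-\Delta_y+Q(x)+Q(y))G_Q=0$. So it is analytic near $(\bar z_i,\bar z_j)$ for $i\ne j$.

For $\phi_Q$ we use Hadamard's parametrix. Put $A_0=1$ and
$$A_j(x,y)=\frac1{2(2j-1)}\int_0^1t^{j-1}\big[(Q-\Delta_x)A_{j-1}\big]\big(y+t(x-y),y\big)\,dt.$$
Then $2(2j-1)\big((x-y)\cdot\nabla_x+j\big)A_j=(Q-\Delta_x)A_{j-1}$.

Extend $Q$ to a bounded holomorphic function on a complex ball of radius $2r$ about $\bar z_i$. To estimate $A_j$, apply Cauchy's estimate $j$ times, shrinking the radius by $r/j$ each time. For $x,y$ in the ball of radius $r$ this gives
$$|A_j|\le\prod_{l=1}^j\frac{Cj^2}{l^2}\le C_1^{\,j}.$$
So $\sum_jA_j|x-y|^{2j}$ is jointly analytic near $(\bar z_i,\bar z_i)$. By the recursion, $E=\sum_jA_j|x-y|^{2j-1}$ satisfies $(-\Delta_x+Q)E=4\pi[y]$. Also $E=|x-y|^{-1}+O(|x-y|)$.

Thus $F=E-G_Q$ solves $(-\Delta_x+Q)F=0$ in a small ball $B$ about $\bar z_i$, and $\phi_Q(y)=F(y,y)$. The function $F$ is jointly analytic near $\partial B\times\{\bar z_i\}$. Expand its boundary values in powers of $y-\bar z_i$, and solve the Dirichlet problem in $B$ term by term. This gives
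$$F(x,y)=\sum_\alpha F_\alpha(x)(y-\bar z_i)^\alpha,\qquad(-\Delta+Q)F_\alpha=0,\qquad\sup_B|F_\alpha|\le C^{|\alpha|+1}.$$
By interior analytic estimates, the $F_\alpha$ extend holomorphically to one complex neighbourhood of $\bar z_i$, with bounds of the same form. So $F$ is jointly analytic, and $\phi_Q$ is analytic. ∎

## 5. Proof of Theorem C

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For $j\in\{0,1\}$ we will use the implication
$$0\le v\le CU,\quad|v-U|\le\eta\langle x\rangle^j\quad\Longrightarrow\quad|N(v)-N(U)|\le C\eta\langle x\rangle^{j-4}.\tag{24}$$
It follows from
$$|N(v)-N(U)|\le CU^4|v-U|+CU^{p-1}I\big[U^{p-1}|v-U|\big],$$
the elementary bound $I[\langle\cdot\rangle^{\mu-5+j}]\le C\langle x\rangle^{-\min(\mu,2-j)}\log(2+|x|)$, and $\mu<3$.

**The remainder estimate.** Write $z=z_1$. By (23), $\phi_a(z)=O(\delta)$. So for $x\in\Omega$ and $y\in B_\sigma(z)$,
$$|H_a(x,y)|\le C(\delta+|x-z|+|y-z|).$$
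The Green representation gives
$$P-U_{z,\delta}=-\frac3{4\pi}\int_{B_\sigma(z)}H_a(\cdot,y)\,U_{z,\delta}^5(y)\,dy+O_{C^1}(\delta^{5/2})\quad\text{in }\Omega.$$
Now rescale at $z$ by $\delta$. In the new variables,
$$|P-U|\le C\delta^2\langle x\rangle\ \text{ on }\mathbb R^3,\qquad|\nabla(P-U)(0)|\le C\delta^2.$$

Let $w=u-P$ and $\eta=\|w\|_\infty$. Then $(-\Delta+a)w=N(u)-N(U)$ in the rescaled domain. By (24), the right side is at most $C(\eta+\delta^2)\langle x\rangle^{-3}$ in modulus. The Green function bound and coercivity give
$$|w|\le C(\eta+\delta^2)\langle x\rangle^{-1/2},\qquad\|\nabla w\|_2\le C(\eta+\delta^2).$$

Suppose $\eta/\delta^2\to\infty$. Then $w/\eta$ converges in $C^1_{\rm loc}$ to a solution $w_\infty\in\dot H^1$ of $-\Delta w_\infty=N'(U)w_\infty$, with $\|w_\infty\|_\infty=1$. Since $u(0)=1$ and $\nabla u(0)=0$, we have $w_\infty(0)=0$ and $\nabla w_\infty(0)=0$. This contradicts (ND). So $\eta=O(\delta^2)$, and scaling back gives both estimates.

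**The expansion (2).** Return to the original variables, and assume (L) and $Q(\bar z_1)\ne0$. Theorem B gives $\delta/\varepsilon\to\Theta/(4\pi^2Q(\bar z_1))$ and $\phi_Q(z)=o(\varepsilon)$. If the Hessian is invertible, (3) also gives $|z-\bar z_1|=O(|\varepsilon|^s)$.

We compute
$$(-\Delta+a)\big(P-P_0U_{z,\delta}+\delta^{1/2}\Phi_z\big)=Q\big(\delta^{1/2}G_0(z,\cdot)-P_0U_{z,\delta}\big)+\varepsilon V\big(\delta^{1/2}\Phi_z-P_0U_{z,\delta}\big).$$
The right side has $L^{6/5}$ norm $O(\delta^2+|\varepsilon|\delta^{1/2})$. Hence
$$u=P_0U_{z,\delta}-\delta^{1/2}\Phi_z+O_{H^1}(|\varepsilon|^{3/2}).\tag{25}$$

Since $|u-P_0U_{z,\delta}|\le C\delta^{1/2}$, the projection of $u-P_0U_{z,\delta}$ onto $T_{z,\delta}$ has norm $O(\delta)$. The implicit function theorem gives $\alpha,\hat z,\hat\delta$ such that
$$u/\alpha-P_0U_{\hat z,\hat\delta}\in T^\perp_{\hat z,\hat\delta},\qquad|\alpha-1|+|\hat z-z|/\delta+|\hat\delta/\delta-1|=O(\delta).$$
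The decomposition in (2) then holds with parameters $(\hat z,\hat\delta)$ and
$$r=\Pi^\perp_{\hat z,\hat\delta}\big(u/\alpha+\hat\delta^{1/2}\Phi_{\hat z}\big).$$
Taylor's formula gives $\Pi^\perp_{\hat z,\hat\delta}P_0U_{z,\delta}=O_{H^1}(\delta^2)$. The map $z\mapsto\Phi_z\in H^1_0$ is locally Lipschitz, because $(-\Delta+Q)\Phi_z=QG_0(z,\cdot)$. So (25) gives $\|\nabla r\|_2=O(|\varepsilon|^{3/2})$.

Finally, by orthogonality and the bound $|u-U_{z,\delta}|\le C\delta^{1/2}(\delta+|x-z|)$,
$$\alpha=\frac{\int u\,U_{\hat z,\hat\delta}^5}{\int P_0U_{\hat z,\hat\delta}\,U_{\hat z,\hat\delta}^5}=\frac{\pi^2/4+O(\delta^2)}{\pi^2/4-\frac{4\pi}3\phi_0(\bar z_1)\delta+o(\delta)}=1+\frac{16}{3\pi}\phi_0(\bar z_1)\,\delta+o(\delta).$$
Inserting the limit of $\delta/\varepsilon$ completes the proof of (2). ∎

## 6. Proof of Proposition D

Let $\Omega=\{\frac12<|x|<2\}$ and $L_t=-\Delta+t|x|^{-2}$. There is $t_1<0$ such that $L_t$ is coercive exactly for $t>t_1$. Write $G_t,\phi_t$ for its Green and Robin functions, and put
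$$\varrho(t)=\phi_t(e_1)-G_t(e_1,-e_1)-\tfrac1{10}\mathbf 1_{\{\mu=1\}}.$$
By (16),
$$\varrho'(t)\ge\frac1{4\pi}\int|x|^{-2}G_t(e_1,x)^2\,dx\ge\frac c{(t-t_1)^2}.$$
The last step follows by pairing $G_t(e_1,\cdot)$ with the positive null function of $L_{t_1}$ and using the Cauchy–Schwarz inequality. For $t>0$ we have $G_t\le e^{-\sqrt t|x-y|/2}/|x-y|$, so $\varrho(t)\to\infty$ as $t\to\infty$. Hence $\varrho$ has a unique zero $t_*$ and changes sign there. All estimates below are uniform for $t$ near $t_*$.

We carry out a Lyapunov–Schmidt reduction. Let $X\subset H_0^1(\Omega)$ consist of the functions that are even in each coordinate and invariant under the Kelvin transform in the unit sphere. Give $X$ the inner product of $L_t$. Extend $N$ by $N(u)=N(u_+)$. Since $p>3$, the map $N:L^6\to L^{6/5}$ is $C^2$, with derivatives bounded on bounded sets. The map $L_t^{-1}N$ preserves $X$.

Let $U_\pm$ be the bubbles of scale $\delta$ centred at $z_\pm=\pm\sqrt{1-\delta^2}\,e_1$. They are Kelvin invariant. Put
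$$P=L_t^{-1}(3U_+^5+3U_-^5),\qquad Y=\delta\partial_\delta P,\qquad\mathcal E=N(P)-3U_+^5-3U_-^5,\qquad\mathcal L=1-L_t^{-1}N'(P).$$
Then $P+|Y|\le C(U_++U_-)$.

**The error.** Rescale at $z_+$ by $\delta$ and consider the half of $\Omega$ containing $z_+$. There $|P-U|\le C\delta$ and $U\ge c\delta$. Locally uniformly,
$$\delta^{-1}(P-U)\to G_t(e_1,-e_1)-\phi_t(e_1),\qquad Y\to Y_0.$$
The other half of $\Omega$ contributes $O(\delta^\mu)$ to $I[P^p]$, and $(3\cdot2^{-\mu}+o(1))\delta^\mu$ on bounded sets. Since $\mu\ge1$, (24) gives $|\mathcal E|\le C\delta\langle x\rangle^{-4}$, and
$$\delta^{-1}\mathcal E\to\big(G_t(e_1,-e_1)-\phi_t(e_1)\big)N'(U)1+\tfrac32\mathbf 1_{\{\mu=1\}}U^4.$$
By the symmetry of $N'(U)$, $\int Y_0\,N'(U)1=15\int U^4Y_0=2\pi$. Therefore
$$\|\mathcal E\|_{6/5}=O(\delta),\qquad\int_\Omega\mathcal EY=-4\pi\varrho(t)\,\delta+o(\delta).$$

**Invertibility.** The operator $\mathcal L$ is self-adjoint and is a compact perturbation of the identity. By HLS, $\mathcal LY\to0$. We claim that the compression of $\mathcal L$ to $Y^\perp\subset X$ is uniformly invertible for small $\delta$.

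Otherwise there are unit vectors $w\perp Y$ with $\mathcal Lw\to0$. Rescale them at $z_\pm$. The weak limits solve the linearized equation and are orthogonal to $Y_0$. They are even in all three variables, because the inversion becomes the reflection in the first variable. So they vanish by (ND). HLS and local compactness then give $N'(P)w\to0$ in $L^{6/5}$. Hence $w\to0$, a contradiction.

**Conclusion.** The contraction principle gives $w\perp Y$, continuous in $t$, with $\|w\|=O(\delta)$ and
$$P+w-L_t^{-1}N(P+w)=cY.$$
Pairing with $Y$ gives
$$c\|Y\|^2=-\int\mathcal EY+\langle w,\mathcal LY\rangle+O(\delta^2)=4\pi\varrho(t)\,\delta+o(\delta).$$
By the intermediate value theorem, $c=0$ for some $t_\delta\to t_*$.

Then $u=P+w$ is positive by the maximum principle. It solves (1) with $Q=t_*|x|^{-2}$, $V=|x|^{-2}$ and $\varepsilon=t_\delta-t_*$, and it concentrates exactly at $\pm e_1$. Since $V>0$, we have $\Theta>0$. ∎
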